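# Spectral subspaces and universality for Bishop operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishop operators were recently shown to have hyperinvariant subspaces on $L^p$, $1\le p<\infty$, for every irrational angle. We prove that, for every irrational angle, every proper closed arc of the circle $|\zeta|=1/e$ has a nonzero, non-dense local spectral subspace. This holds on $L^p$ for $0<p\le\infty$, and it extends to all ergodic weighted translations with log-integrable weight. By a second method we obtain invariant subspaces without log-integrability. We also exhibit Bishop operators that have every operator on $\ell^p$, up to scaling and similarity, as a subquotient.

## 1. Introduction

Throughout, $(X,\mu)$ is a standard nonatomic probability space, $\sigma$ is an invertible ergodic measure-preserving map, and $\varphi\in L^\infty$. The *weighted translation* $T$ and its powers are
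$$Tf=\varphi\cdot f\circ\sigma,\qquad T^nf=\varphi_n\cdot f\circ\sigma^n,\qquad \varphi_n=\prod_{j=0}^{n-1}\varphi\circ\sigma^j .$$
Put
$$m_n=\|\varphi_n\|_\infty=\|T^n\|_{L^p\to L^p},\qquad r=\exp\int\log|\varphi|\,d\mu\in[0,\infty).$$
Note that $m_n\ge r^n$. The *Bishop operator* $T_\alpha f(t)=tf(\{t+\alpha\})$ on $[0,1)$, with $\alpha$ irrational, has $r=1/e$. We write $p_k/q_k$ for the convergents of $\alpha$.

### Previous results

Davie [5] found hyperinvariant subspaces of $T_\alpha$ for non-Liouville $\alpha$. MacDonald [12] and Flattot [7] extended his work. Chamizo, Gallardo-Gutiérrez, Monsalve-López and Ubis [4] reached the condition $\log q_{k+1}=O(q_k/\log^3q_k)$. They also proved that the underlying theorem of Atzmon cannot apply unless $\log q_{k+1}=O(q_k/\log q_k)$, and they proposed local spectral subspaces as a way to treat all $\alpha$. Gallardo-Gutiérrez and Monsalve-López [8] obtained nontrivial spectral subspaces in the range where Atzmon's theorem applies.

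The best known existence theorem dates from December 2026: *if $r>0$, then $T$ has a nontrivial hyperinvariant subspace on $L^p$, $1\le p<\infty$.* It is due to Gallardo-Gutiérrez and Monsalve-López [9] for $p=2$ and, independently, to Tcaciuc [16] for all these $p$. Both proofs apply Haagerup–Schultz theory [10] to the tensor product of $T$ with a bilateral shift and then select a fibre. They do not produce vectors with local spectrum in a proper arc. Both papers leave open the case where $r=0$ and $\varphi\ne0$ a.e.

### New results

Call a complex quasi-Banach space $E$ *admissible* if $L^\infty\subset E\subset L^p$ continuously for some $p\in(0,1]$ and $T$ is bounded on $E$. Examples are all the spaces $L^p$, $0<p\le\infty$, and all rearrangement-invariant Banach function spaces.

For closed $K\subset\mathbb C$, let $\mathcal X(K)$ be the set of $f\in E$ for which there is an analytic $g:\mathbb C\setminus K\to E$ with $(\zeta-T)g(\zeta)=f$. Here "analytic" means locally given by a convergent power series. For Bishop operators on $L^p$, $p\geq 1$, this is the local spectral subspace of [4, 8]. Its closure $\mathcal M(K)$ is clearly hyperinvariant. All arcs below have positive length.

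**Theorem A.** *Suppose $r>0$. Let $\Gamma=\{|\zeta|=r\}$ and let $E$ be admissible.*

1. *For every closed arc $J\subset\Gamma$, the space $\mathcal X(J)$ contains a nonzero bounded function, which can be chosen independently of $E$.*
2. *If $K,K'$ are closed and $K\cap K'\cap\Gamma=\emptyset$, then $\mathcal M(K)\cap\mathcal M(K')=\{0\}$.*
3. *If the relative interiors of closed arcs $I_1,\dots,I_n$ cover $\Gamma$ and $E=L^p$ with $p<\infty$, then $\sum_i\mathcal X(I_i)$ is dense.*

*Consequently the spaces $\mathcal M(J)$, for proper closed arcs $J\subset\Gamma$, are pairwise distinct nontrivial hyperinvariant subspaces.*

*Conversely, if $r=0$ and $E=L^p$ with $p<\infty$, then every $\mathcal M(K)$ is $\{0\}$ or $E$.*

Theorem A applies to every Bishop operator. It contains the existence theorems of [4, 9, 16] and removes the arithmetic restriction on the spectral subspaces of [8].

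The next two theorems give invariant subspaces of a different kind, including in the case $r=0$.

**Theorem B.** *Let $1\le p<\infty$. Suppose that all $m_n>0$ and*
$$\sum_{n\ge0}\frac{|\varphi_n(x)|}{m_n}<\infty\quad\text{for a.e. }x.\tag{S}$$
*For any operators $C_n$ on $\ell^p$ with $\sum\|C_n\|/m_n<\infty$, there are bounded operators $V:\ell^p\to L^p$ and $Q:L^p\to\ell^p$ such that*
$$QT^nV=C_n\qquad(n\ge0).$$
*In particular, every operator $A$ on $\ell^p$ with $\sum\|A^n\|/m_n<\infty$ is similar to a subquotient of $T$, that is, to the operator induced on $M/N$ for some closed invariant subspaces $N\subset M$.*

Taking $A=0$ shows that, under (S), the invariant subspace lattice of $T$ contains a copy of the lattice of all closed subspaces of $\ell^p$.

**Theorem C.** *Let $1\le p<\infty$.*

1. *If $T$ is not quasinilpotent, it has a nontrivial closed invariant subspace on $L^p$.*
2. *For every irrational $\alpha$ and every $s>0$, the operator $f\mapsto e^{-t^{-s}}f(\{t+\alpha\})$ satisfies (S). It therefore has nontrivial closed invariant subspaces on $L^p[0,1)$. For $s\ge1$ this operator has $r=0$ and is quasinilpotent.*
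3. *If $\liminf_k k^{-3}\log q_k>0$, then $T_\alpha$ satisfies (S). Every operator on $\ell^p$ with spectral radius less than $1/e$ is then similar to a subquotient of $T_\alpha$ on $L^p[0,1)$.*

Part 3 applies, for instance, to the number $\alpha$ with partial quotients $2^{k^2}$. For this single Bishop operator it has two immediate consequences.

* The invariant subspace problem for Hilbert space has a positive answer if and only if any two closed invariant subspaces $N\subset M$ of $T_\alpha$ on $L^2$ with $\dim M/N\ge2$ have a third strictly between them.
* On $L^1$, the operator $T_\alpha$ has an infinite-dimensional subquotient with no nontrivial closed invariant subspace. This follows from Read's example on $\ell^1$ [15].

### Sources of the ideas

Entire functions of small exponential type were used to construct invariant subspaces by Atzmon and by Domar (see [6]). Lemma 2.2 is a one-sided variant of Kochergin's reduction of integrable cocycles to bounded ones [11]. The rounding of a phase in Lemma 3.1 comes from work on the Beurling–Malliavin theorem [13]. Theorem B is in the spirit of the Scott Brown technique [3] and of [1], which gives the analogous universality of the Bergman shift.

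The proofs use only classical ergodic theory and complex analysis. We will need the following standard consequence of the aperiodicity of $\sigma$.

**(Ap)** For every $n$, every set of positive measure has a subset $D$ of positive measure with $D\cap\sigma^kD=\emptyset$ for $0<|k|\le n$.

## 2. Correcting an integrable cocycle

Write $\partial h=h\circ\sigma-h$. For $n\in\mathbb Z$ define the Birkhoff sums by $S_1v=v$ and $S_{n+l}v=S_nv+(S_lv)\circ\sigma^n$. Let $P_y$ denote the Poisson kernel of the upper half-plane.

Let $\mathcal H$ consist of the bounded functions $F(x,z)$ on $X\times\{\operatorname{Im}z\ge0\}$ that are measurable in $x$, continuous in $z$, holomorphic for $\operatorname{Im}z>0$, and satisfy
$$F(\sigma x,z)=F(x,z+1),\qquad F\to0\ \text{ uniformly as }\operatorname{Im}z\to\infty .$$
This is a Banach algebra in the supremum norm. Put
$$F^\flat(x)=\operatorname{Re}\int_0^1F(x,t)\,dt.$$

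Apply Cauchy's theorem on the rectangle $[0,1]\times[0,y]$ and integrate over $X$. The vertical sides cancel because $\sigma$ preserves $\mu$. Letting $y\to\infty$ gives
$$\int_X\int_0^1F(x,t)\,dt\,d\mu=0\qquad(F\in\mathcal H).\tag{1}$$

**Theorem 2.1.** *For every real $v\in L^1$ of mean zero there are a measurable $h:X\to[0,\infty)$ and $F\in\mathcal H$ with $v+\partial h=F^\flat$ a.e.*

The sign of $h$ matters, because it makes $e^{-h}$ bounded. The proof alternates between two lemmas.

**Lemma 2.2.** *Let $v\in L^1$ be real of mean zero and let $a>0$. There is a finite measurable $h\ge0$ such that $w=v+\partial h$ has mean zero, $|w|\le a$ a.e., and $\mu(h>0)\le2\|v\|_1/a$.*

*Proof.* Put $h=\sup_{n\in\mathbb Z}(S_nv-a|n|)\ge0$. It is finite a.e. by Birkhoff's theorem. The function
$$v+h\circ\sigma=\sup_n\,(S_nv-a|n-1|)$$
differs from $h$ by at most $a$, so $|w|\le a$. The maximal ergodic inequality for $\sigma$ and $\sigma^{-1}$ gives the bound on $\mu(h>0)$. Finally, $S_nw/n=(S_nv+h\circ\sigma^n-h)/n\to0$ in measure, so $\int w=0$. ∎

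**Lemma 2.3.** *Let $w$ be real of mean zero with $|w|\le a$, and let $\lambda\ge4a$. There is $F\in\mathcal H$ with $\|F\|_\infty\le3\lambda$ and $\|w-F^\flat\|_1\le17a^2/\lambda$.*

*Proof.* We may assume $|w|\le a$ everywhere. The bounded function $b=-\frac1N\sum_{n=0}^{N-1}S_nw$ satisfies $\partial b=w-S_Nw/N$. Hence $|\partial b|\le2a$, and we can fix $N$ so that $\|w-\partial b\|_1<a^2/\lambda$.

Let $\beta_x$ be the piecewise linear interpolation of $n\mapsto b(\sigma^nx)$. For $\operatorname{Im}z>0$ set
$$\Phi(x,z)=\frac1{\pi i}\int_{\mathbb R}\frac{\beta_x(\tau)}{(\tau-z)^2}\,d\tau .$$
Then $|\Phi|\le\|b\|_\infty/\operatorname{Im}z$, and $\Phi_y(x,z)=\Phi(x,z+iy)$ belongs to $\mathcal H$ for each $y>0$. Moreover
$$\operatorname{Re}\Phi(x,t+iy)=(P_y*\beta_x)'(t)=(P_y*\beta_x')(t).$$
Thus $|\operatorname{Re}\Phi|\le2a$, and $\Phi_y^\flat\to\partial b$ pointwise and boundedly as $y\to0$. Fix $y$ with $\|w-\Phi_y^\flat\|_1\le a^2/\lambda$. The real part of (1), applied to $\Phi_y^2$, gives
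$$\int_X\int_0^1|\Phi_y|^2=2\int_X\int_0^1(\operatorname{Re}\Phi_y)^2\le8a^2 .$$

Since $|\lambda+\Phi_y|\ge\lambda/2$, the function
$$F=\frac{\lambda\Phi_y}{\lambda+\Phi_y}=\lambda-\frac{\lambda^2}{\lambda+\Phi_y}$$
belongs to $\mathcal H$. It satisfies $|F|\le3\lambda$ and $|\Phi_y-F|\le2|\Phi_y|^2/\lambda$. Hence $\|\Phi_y^\flat-F^\flat\|_1\le16a^2/\lambda$. ∎

*Proof of Theorem 2.1.* Let $v_0=v$. Given $v_k$ of mean zero, apply Lemma 2.2 with $a=4^{-k}$ to obtain $h_k$ and $w_k$. Then apply Lemma 2.3 to $w_k$ with $\lambda=4\cdot2^{-k}$ to obtain $F_k$. Put $v_{k+1}=w_k-F_k^\flat$, which has mean zero by (1). We have
$$\|F_k\|_\infty\le12\cdot2^{-k},\qquad\|v_{k+1}\|_1\le5\cdot8^{-k},\qquad\mu(h_{k+1}>0)\le40\cdot2^{-k}.$$
So $F=\sum F_k$ belongs to $\mathcal H$, and by Borel–Cantelli $h=\sum h_k$ is a finite sum at almost every point. Now let $k\to\infty$ in
$$v_{k+1}=v+\partial(h_0+\dots+h_k)-(F_0+\dots+F_k)^\flat .\qquad∎$$

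## 3. Spectral subspaces

### Entire functions along orbits

For $F\in\mathcal H$ and real $t$, put $u_x(t)=\operatorname{Re}\int_0^tF(x,\tau)\,d\tau$. For $k\in\mathbb Z$,
$$u_x(k)=S_kF^\flat(x),\qquad u_x(k+t)=u_x(k)+u_{\sigma^kx}(t).\tag{2}$$
Moving the path of integration to height $Y$ gives
$$\Big|u_x(t)-\operatorname{Re}\int_0^tF(x,\tau+iY)\,d\tau\Big|\le2Y\|F\|_\infty .\tag{3}$$
Therefore, for each $\eta>0$,
$$\sup_x|u_x(t)|\le C_\eta+\eta|t|.\tag{4}$$
In this section $z=t+iy$, and constants never depend on $x$.

**Lemma 3.1.** *Given $F\in\mathcal H$, $\delta>0$ and $d\in\mathbb N$, there are entire functions $G_x$, measurable in $x$, with $G_x(0)=1$ and*
$$|G_x(z)|\le C(1+|z|)^{-d}\,e^{u_x(t)+\delta|y|}.$$

*Proof.* Let $\varepsilon=\delta/3$. Choose $Y>0$ so that $|F|\le\varepsilon/2$ at all heights $\ge Y$. Fix $x$ and set, for $y\ge0$,
$$\Theta(z)=\varepsilon z+i\int_0^zF(x,\zeta+iY)\,d\zeta .$$
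By (3), $\operatorname{Im}\Theta(z)\le u_x(t)+2\varepsilon y+C$.

On $\mathbb R$, the function $\theta=\operatorname{Re}\Theta$ satisfies $\theta(0)=0$ and $\varepsilon/2\le\theta'\le2\varepsilon$. Write $\theta=\pi\nu+s$, where $\nu=\lfloor\theta/\pi+1/2\rfloor$. Then $\nu$ is nondecreasing with a discrete set of jumps, and $|s(t)|\le\min(\pi/2,2\varepsilon|t|)$. For $y>0$ define
$$\Omega(z)=\frac1\pi\int_{\mathbb R}\Big(\frac1{\tau-z}-\frac1\tau\Big)s(\tau)\,d\tau,\qquad g=e^{\Omega-i\Theta}.$$

We have $\operatorname{Im}(\Omega-i\Theta)=P_y*s-\operatorname{Re}\Theta$. Away from the jumps of $\nu$, this extends continuously to $\mathbb R$ with the locally constant value $-\pi\nu$. By the reflection principle, the formula $g(\bar z)=\overline{g(z)}$ extends $g$ holomorphically to the plane minus the jumps.

Next, $|\Omega(i)|\le C$ and $|\Omega'(z)|\le\pi/(2y)$. For $y\ge1$, integration along the path $i\to i|z|\to t+i|z|\to z$ gives $|\Omega(z)|\le C+\pi\log|z|$. Thus
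$$|g(z)|\le C(1+|z|)^4e^{u_x(t)+2\varepsilon|y|}\tag{5}$$
for $y\ge1$.

Since $\Theta'$ is bounded, $\operatorname{Re}\Theta'=P_y*\theta'$. The Cauchy–Riemann equations give
$$\frac{\partial}{\partial y}\log|g|=P_y*\theta'-P_y*ds=\pi P_y*d\nu\ge0 .$$
So (5) also holds for $0<y<1$, and by reflection for $y<0$. The singularities at the jumps are therefore removable, and $g$ is entire.

By dominated convergence, $\Omega(iy)\to0$ as $y\downarrow0$, so $g(0)=1$. The formulas show that $g(z)$ is measurable in $x$. Take $G_x(z)=g(z)\big(\sin(cz)/(cz)\big)^{d+4}$ with $c=\varepsilon/(d+4)$. ∎

### Partitions of unity

Let $Uf=f\circ\sigma$. For an integer $d\ge0$, let $\mathfrak A_d$ be the Banach algebra of formal series $\sum_{k\in\mathbb Z}a_kU^k$ with $a_k\in L^\infty$ and finite norm $\sum(1+|k|)^d\|a_k\|_\infty$. Multiplication is determined by $Ua=(a\circ\sigma)U$.

This algebra acts continuously on $L^\infty$. It also acts continuously on $L^p$ when $0<p\le1$ and $dp>1$, by the triangle inequality for $\|\cdot\|_p^p$.

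Let $W,A\in\mathfrak A_d$ and let $J\subset\mathbb C$ be compact. Say that $A$ is *right-carried by $J$ for $W$* if $(\zeta-W)R(\zeta)=A$ for some analytic $R:\mathbb C\setminus J\to\mathfrak A_d$. Say that $A$ is *left-carried* if instead $R(\zeta)(\zeta-W)=A$.

For $N\ge3$ and $1\le j\le N$, put $\theta_j=2\pi j/N$ and $J_j=\{e^{i\theta}:|\theta-\theta_j|\le2\pi/N\}$.

**Proposition 3.2.** *Let $W=\psi U$, where $\log|\psi|=F^\flat$ for some $F\in\mathcal H$. For all $d$ and $N$ there are $A_j,B_j\in\mathfrak A_d$ with $\sum_jA_j=\sum_jB_j=I$, such that $A_j$ is right-carried and $B_j$ is left-carried by $J_j$ for $W$. The coefficient of $U^0$ in $A_j$ is $1/N$.*

*Proof.* Let $\delta=\pi/N$ and
$$\kappa_j(z)=\frac1{2\pi}\int_{\theta_j-\delta}^{\theta_j+\delta}e^{i\theta z}\,d\theta .$$
Then $|\kappa_j(z)|\le e^{-\theta_jy+\delta|y|}$ and $\kappa_j(0)=1/N$. Also $\sum_j\kappa_j(k)=0$ for integers $k\ne0$.

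Apply Lemma 3.1, with exponent $d+2$, to $F$ and to $-F$. Call the resulting functions $G_x$ and $\widetilde G_x$. Define
$$\Psi_j(z)=\sum_k\kappa_j(z-k)\,G_{\sigma^kx}(z-k)\,W^k,\qquad
\widetilde\Psi_j(z)=\sum_k\kappa_j(z-k)\,\widetilde G_x(k-z)\,W^k,$$
where the factors in front of $W^k$ are regarded as functions of $x$.

We have $W^k=\psi_kU^k$ with $|\psi_k(x)|=e^{u_x(k)}$. By (2), the coefficient of $U^k$ in $\Psi_j(z)$ has modulus at most
$$C(1+|z-k|)^{-d-2}\exp\big(u_x(t)-\theta_jy+2\delta|y|\big).$$
For $\widetilde\Psi_j$ the same bound holds with $-u_{\sigma^kx}(-t)$ in place of $u_x(t)$.

By Cauchy's estimates, each coefficient is an entire $L^\infty$-valued function. Using $1+|k|\le(1+|z|)(1+|z-k|)$ and (4), we see that both series converge locally uniformly in $\mathfrak A_d$, and that for every $\eta>0$
$$\|\Psi_j(z)\|+\|\widetilde\Psi_j(z)\|\le C_\eta\exp\big(\eta|z|-\theta_jy+2\delta|y|\big).\tag{6}$$
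Shifting the index of summation gives
$$W\Psi_j(z)=\Psi_j(z+1),\qquad\widetilde\Psi_j(z)W=\widetilde\Psi_j(z+1).$$

Put $A_j=\Psi_j(0)$ and $B_j=\widetilde\Psi_j(0)$. The claims about the sums and about the coefficient of $U^0$ follow from $G_x(0)=\widetilde G_x(0)=1$.

We now use Pólya's representation of entire functions of exponential type [2, §5.3]. Its proof, by Laplace integrals along rays, is unchanged for functions with values in a Banach space. By (6), the Borel transform $\widehat\Psi_j(w)=\sum_n\Psi_j^{(n)}(0)w^{-n-1}$ extends analytically to the complement of the segment $i[\theta_j-2\delta,\theta_j+2\delta]$. For any contour around this segment,
$$\Psi_j(z)=\frac1{2\pi i}\oint e^{zw}\,\widehat\Psi_j(w)\,dw .$$
Taking contours close to the segment, we obtain an analytic function
$$R(\zeta)=\frac1{2\pi i}\oint\frac{\widehat\Psi_j(w)}{\zeta-e^w}\,dw\qquad(\zeta\notin J_j).$$
For large $|\zeta|$ it equals $\sum_{n\ge0}\Psi_j(n)\zeta^{-n-1}=(\zeta-W)^{-1}A_j$. Since $\mathbb C\setminus J_j$ is connected, $(\zeta-W)R(\zeta)=A_j$ holds throughout that set. The argument for $B_j$ is the same. ∎

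**Lemma 3.3.** *Let $E\subset L^p$ be admissible, with $p\le1$ and $dp>1$. If $B\in\mathfrak A_d$ is left-carried by $J$ for $T$, and $K$ is closed and disjoint from $J$, then $B$ vanishes on $\mathcal M(K)$.*

*Proof.* Let $R(\zeta)(\zeta-T)=B$ off $J$, and let $(\zeta-T)g(\zeta)=f$ off $K$. Off $J\cup K$ we have $R(\zeta)f=Bg(\zeta)$. The two sides therefore define an entire $L^p$-valued function $H$.

The function $\|H(\zeta)\|_p^p$ is continuous and subharmonic. Indeed, each local power series of $H$ converges for a.e. $x$ to a scalar holomorphic function, and we can integrate the sub-mean inequality for the $p$-th power of its modulus.

As $\zeta\to\infty$ we have $\zeta R(\zeta)\to B$, so $H(\zeta)\to0$. The maximum principle gives $H=0$. Hence $Bf=\lim\zeta H(\zeta)=0$. Since $B:E\to L^p$ is continuous, it also vanishes on the closure of $\mathcal X(K)$. ∎

### Proof of Theorem A

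Suppose $r>0$, and rescale so that $r=1$. Then $v=\log|\varphi|$ is integrable with mean zero. Apply Theorem 2.1 to $-v$ and to $v$. We get $h,h'\ge0$ such that $v-\partial h$ and $v+\partial h'$ are both of the form $F^\flat$ with $F\in\mathcal H$.

Proposition 3.2 therefore applies to $W=\varphi e^{-\partial h}U$ and to $W'=\varphi e^{\partial h'}U$. These satisfy
$$Te^{-h}=e^{-h}W,\qquad e^{-h'}T=W'e^{-h'}.$$
Take the $A_j$ belonging to $W$ and the $B_j$ belonging to $W'$. Since $e^{-h}$ and $e^{-h'}$ are bounded, we obtain:

* $e^{-h}A_j$ is right-carried by $J_j$ for $T$, and $\sum_je^{-h}A_j=e^{-h}$;
* $B_je^{-h'}$ is left-carried by $J_j$ for $T$, and $\sum_jB_je^{-h'}=e^{-h'}$.

We use $d=0$ for the $A_j$. For the $B_j$ we use $d>1/p$, where $E\subset L^p$. Note that $e^{-h}A_jL^\infty\subset\mathcal X(J_j)$ in every admissible space.

*Part 1.* Choose $N$ and $j$ with $J_j\subset J$, and write $A_j=\sum a_kU^k$. Choose $n$ with $\sum_{|k|>n}\|a_k\|_\infty<1/N$, and take $D$ as in (Ap). On $D$ we have $|A_j1_D-1/N|<1/N$. So $e^{-h}A_j1_D$ is a nonzero bounded element of $\mathcal X(J)$.

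*Part 2.* For large $N$, each $J_j$ misses $K$ or misses $K'$. If $f\in\mathcal M(K)\cap\mathcal M(K')$, Lemma 3.3 gives $B_je^{-h'}f=0$ for all $j$. Summing gives $e^{-h'}f=0$, so $f=0$.

*Part 3.* For large $N$, each $J_j$ lies in some $I_i$. Thus $\sum_i\mathcal X(I_i)$ contains $e^{-h}L^\infty$, which is dense in $L^p$.

*Distinctness.* If $J,J'$ are closed arcs with $J\not\subset J'$, then $J\setminus J'$ contains a closed arc. Parts 1 and 2 give $\mathcal M(J)\not\subset\mathcal M(J')$. This proves distinctness, and shows that $\mathcal M(J')\neq E$ when $J'$ is proper.

*The case $r=0$.* Apply Birkhoff's theorem to $\sigma$ and $\sigma^{-1}$, and then Egorov's theorem. We obtain sets $Z$ of measure arbitrarily close to $1$ such that $\|1_ZT^n\|^{1/n}\to0$ and $\|T^n1_Z\|^{1/n}\to0$ in $\mathfrak A_d$. By the Neumann series, $1_Z$ is both left- and right-carried by $\{0\}$ for $T$.

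If $0\in K$, then $\mathcal X(K)$ contains every $1_ZL^\infty$ and is dense. If $0\notin K$, then Lemma 3.3 gives $\mathcal M(K)=\{0\}$. ∎

## 4. Proof of Theorem B

Let $p'$ be the conjugate exponent. Write
$$[f,g]=\Big(m_k^{-1}\int(T^kf)\,g\,d\mu\Big)_{k\ge0},$$
and let $e_0,e_1,\dots$ be the unit sequences. Enumerate the pairs $(n,i)$ of nonnegative integers by $a=1,2,\dots$, and let $n(a)$ be the first coordinate of the $a$-th pair.

**Step 1: an almost biorthogonal system.** We construct disjointly supported functions $f_a$ with $\|f_a\|_p=1$, and disjointly supported functions $g_a$ with $\|g_a\|_{p'}\le2$, such that
$$\sum_{a,b}\big\|[f_a,g_b]-\delta_{ab}\,e_{n(a)}\big\|_{\ell^1}\le\tfrac14 .\tag{7}$$

Any sequence of sets of positive measure has pairwise disjoint subsets of positive measure. To see this, shrink the sets so that each has at most a third of the measure of its predecessor, and then remove from each set all the later ones.

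Apply this to the sets $\{|\varphi_{n(a)}|>m_{n(a)}/2\}$, and then to the images of the resulting sets under $\sigma^{n(a)}$. We get disjoint sets $Z_a\subset\{|\varphi_{n(a)}|>m_{n(a)}/2\}$ of positive measure whose images $\sigma^{n(a)}Z_a$ are also disjoint.

Let $\varepsilon_a=2^{-a-3}$ and $n=n(a)$. By (S) and (Ap), there are an integer $k_a\ge n$ and a set $D_a\subset Z_a$ of positive measure such that the sets $\sigma^kD_a$, $0\le k\le k_a$, are disjoint and
$$\sum_{k>k_a}|\varphi_k|/m_k\le\varepsilon_a/2\quad\text{on }D_a .$$
For a measurable $\rho:X\to\{\pm1\}$, to be chosen, put
$$f_a=\mu(D_a)^{-1/p}(\rho1_{D_a})\circ\sigma^{-n},\qquad g_a=\mu(D_a)^{-1/p'}\rho1_{D_a}\frac{m_n}{\varphi_n}.$$
The $n$-th entry of $[f_a,g_a]$ is $1$, and its other entries of index at most $k_a$ vanish. The remaining entries have total modulus at most $\varepsilon_a$. So $\|[f_a,g_a]-e_n\|_{\ell^1}\le\varepsilon_a$ for every $\rho$.

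Suppose $f_b,g_b$ have been fixed for $b<a$. Let $\rho$ run through a Rademacher sequence, which is weak\*-null in $L^\infty$. Then every entry of $[f_a,g_b]$ and of $[f_b,g_a]$ tends to $0$.

The $k$-th entries are bounded by $C\int_{D_a\cup D_b}|\varphi_k|/m_k$, with $C$ independent of $k$ and $\rho$. This bound is summable in $k$. By dominated convergence we can choose $\rho$ with
$$\sum_{b<a}\big(\|[f_a,g_b]\|_{\ell^1}+\|[f_b,g_a]\|_{\ell^1}\big)\le\varepsilon_a .$$
Since $2\sum\varepsilon_a=1/4$, this proves (7).

**Step 2: removing the errors.** Define $V_n:\ell^p\to L^p$ and $Q_n:L^p\to\ell^p$ by
$$V_ne_i=f_{(n,i)},\qquad Q_nf=\Big(\int fg_{(n,i)}\,d\mu\Big)_{i\ge0}.$$
The $V_n$ are isometries with disjointly supported ranges, and $\sum_n\|Q_nf\|^p\le2^p\|f\|^p$. Write
$$m_k^{-1}Q_nT^kV_l=\delta_{nk}\delta_{lk}I+E_{nlk},\qquad\beta_k=\sum_{n,l}\|E_{nlk}\|.$$
The norm of an operator on $\ell^p$ is at most the sum of the moduli of its matrix entries. So (7) gives $\sum_k\beta_k\le1/4$.

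By homogeneity we may assume $\sum\|C_k\|/m_k\le1/8$. Put
$$\gamma_k=\beta_k+\|C_k\|/m_k+2^{-k-4},$$
so that $\sum\gamma_k\le1/2$. For a bounded sequence $Y=(Y_n)$ of operators on $\ell^p$, set
$$V=\sum_l\gamma_l^{1/p}V_l,\qquad Q=\sum_n\gamma_n^{1/p'}Y_nQ_n .$$
Both series converge strongly to bounded operators: the first by disjointness of supports, the second by Hölder's inequality. We have
$$\frac{QT^kV}{m_k\gamma_k}=Y_k+(\mathcal EY)_k,\qquad(\mathcal EY)_k=\frac1{\gamma_k}\sum_{n,l}\gamma_n^{1/p'}\gamma_l^{1/p}Y_nE_{nlk}.$$

Since $\gamma_n^{1/p'}\gamma_l^{1/p}\le1/2$ and $\beta_k\le\gamma_k$, the linear map $\mathcal E$ has norm at most $1/2$ on the Banach space of bounded operator sequences. Hence $I+\mathcal E$ is invertible. The sequence $(C_k/(m_k\gamma_k))$ is bounded, so it equals $(I+\mathcal E)Y$ for some $Y$. For this $Y$ we have $QT^kV=C_k$ for all $k$.

**Step 3: subquotients.** Take $C_k=A^k$. Let $M$ be the closed span of $\bigcup_kT^kV\ell^p$, and let $N=M\cap\ker Q$. On $M$ we have $QT=AQ$, so $N$ is invariant. Since $QV=I$, the map $Q$ induces an isomorphism $M/N\to\ell^p$. It intertwines the operator induced by $T$ with $A$. ∎

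## 5. Condition (S) for rotations

In this section $X=[0,1)$, $\sigma x=\{x+\alpha\}$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$.

**Proposition 5.1.** *Let $\varphi$ be positive and $C^1$ on $(0,1]$, and suppose that $\omega=(\log\varphi)'$ is positive and nonincreasing. If, for some $c>0$ and all large $k$,*
$$\Lambda_k:=\int_{3/q_k}^1\omega(t)\,dt\ge ck^3,$$
*then (S) holds.*

*Proof.* Let $L_n=S_n\log\varphi$, extended with period $1$, and let $\ell_n(x)=\log m_n-L_n(x)$. We must show that $\sum_ne^{-\ell_n(x)}<\infty$ a.e. We do this by counting the $n$ for which $\ell_n(x)\le M$. Note that $L_n\le\log m_n$ at every point of continuity of $L_n$.

Put $\delta_k=|q_k\alpha-p_k|<1/q_{k+1}$. When $k$ is fixed we abbreviate
$$q=q_k,\qquad\varepsilon=q_k\delta_k<1,\qquad\eta=k^{-3/2}.$$
The *block at $z$* consists of the points $z+j\alpha$, $0\le j<q$. Since $j\alpha=jp_k/q\pm j\delta_k/q$, these points are, modulo $1$ and in some order,
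$$\frac{i+\{qz\}+\xi_i}{q},\qquad0\le i<q,\quad|\xi_i|<\varepsilon .\tag{8}$$
For $1\le i\le q-2$, the $i$-th point lies in $(0,(i+2)/q)$. Hence the sum of $\omega$ over a block is at least $\sum_{i=3}^q\omega(i/q)\ge q\Lambda_k$.

Let $Z_k$ be the set of $x$ for which either $\|qx\|\le2\eta$, or $1-\{x+j\alpha\}\le\eta/(j+1)$ for some $j$ with $\eta q_{k+1}\le j<q_{k+1}$. Its measure is at most $4\eta+\eta\log(1/\eta)$, which is summable in $k$.

By Borel–Cantelli it suffices to treat a point $x\notin\mathbb Z+\alpha\mathbb Z$ that lies in no $Z_k$ with $k\ge k_0$. Enlarge $k_0$ so that $q_k>3$ and $\Lambda_k\ge\max(1,ck^3)$ for $k\ge k_0$.

**Step 1.** *If $k\ge k_0$ and $q_k\le n<q_{k+1}$, then $\ell_n(x)\ge\frac c2k^{3/2}$.*

We claim that $1-\{x+j\alpha\}>\eta/n$ for $0\le j<n$. If $j\ge\eta q_{k+1}$, this holds because $x\notin Z_k$. If $j<\eta q_{k+1}$, it follows from $q\le n$ and
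$$q\|x+j\alpha\|\ge\|qx\|-j\delta_k>\eta .$$
Thus $L_n$ is $C^1$ near $[x,x+\eta/n]$. Its derivative there is at least $\lfloor n/q\rfloor q\Lambda_k\ge n\Lambda_k/2$. Therefore
$$\ell_n(x)\ge L_n(x+\eta/n)-L_n(x)\ge\eta\Lambda_k/2\ge\tfrac c2k^{3/2}.$$

**Step 2.** *Let $M\ge1$, suppose $\ell_n(x)\le M$, and put $y=x+n\alpha$. Then for every $k\ge k_0$,*
$$d:=\min\big(\|qy\|,\|qy-qx\|\big)\le8M\varepsilon/\eta .\tag{9}$$

Suppose not. Since $d\le1/2$, we have $\varepsilon<\eta/16$. Put
$$\theta=\{qx\},\quad\theta'=\{qy\},\quad s=\min(\|\theta\|,\|\theta'\|),\quad\Delta=|\theta-\theta'|.$$
Then $\Delta\ge d>8\varepsilon$ and $s\ge\min(2\eta,d)>8\varepsilon$.

We also have $s\Delta\ge\eta d$. This is clear if $s\ge\eta$. If $s<\eta$, then $s=\|\theta'\|\ge d$ and $\Delta\ge\|\theta\|-\|\theta'\|>\eta$.

Let $b=\lfloor s/\varepsilon\rfloor-1\ge s/(2\varepsilon)$. For integers $|\nu|\le b$, compare the blocks at $x+\nu q\alpha$ and at $y+\nu q\alpha$. The values of $\{qz\}$ in (8) are $\theta\pm\nu\varepsilon$ and $\theta'\pm\nu\varepsilon$, with the same sign, and both lie in $[\varepsilon,1-\varepsilon]$. So each block has exactly one point in each interval $(i/q,(i+1)/q)$.

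In each such interval the two points differ by at least $(\Delta-2\varepsilon)/q\ge\Delta/(2q)$, in the direction of $\theta'-\theta$. Hence
$$\operatorname{sgn}(\theta'-\theta)\big(L_q(y+\nu q\alpha)-L_q(x+\nu q\alpha)\big)\ge\frac\Delta{2q}\sum_{i=1}^q\omega(i/q)\ge\frac\Delta2 .$$
Take $l=\operatorname{sgn}(\theta'-\theta)\,bq$. Summing over $0\le\nu<b$ if $l>0$, or over $-b\le\nu<0$ if $l<0$, gives
$$L_l(y)-L_l(x)\ge\frac{b\Delta}2\ge\frac{s\Delta}{4\varepsilon}\ge\frac{\eta d}{4\varepsilon}>2M .$$
On the other hand, the cocycle identity gives
$$L_l(y)-L_l(x)=L_n(x+l\alpha)-L_n(x)\le\ell_n(x)\le M .$$
This contradiction proves (9).

**Step 3: counting.** Let $\mathcal N_M=\{n\ge0:\ell_n(x)\le M\}$. By Step 1, $\mathcal N_M\subset[0,q_{K+1})$, where $K=\max\big(k_0,\lceil(2M/c)^{2/3}\rceil\big)$.

Fix $k\ge k_0$. We have $q_ky\equiv q_kx\pm n\delta_k\pmod1$. By (9), for $n\in\mathcal N_M$ the number $n\delta_k$ is within $8Mk^{3/2}q_k\delta_k$ of one of two fixed residue classes modulo $1$.

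When $n$ ranges over an interval of length $q_{k+1}$, the number $n\delta_k$ ranges over an interval of length less than $1$. So the part of $\mathcal N_M$ in such an interval is covered by four intervals of length $16Mk^{3/2}q_k$. It is therefore covered by at most $68Mk^{3/2}$ intervals of length $q_k$.

Descending from $k=K$ to $k=k_0$, we obtain
$$\#\mathcal N_M\le(q_{k_0}+1)\,(68MK^{3/2})^K=\exp\big(O_x(M^{2/3}\log 2M)\big).$$
Hence $\sum_ne^{-\ell_n(x)}\le\sum_{M=1}^\infty e^{1-M}\,\#\mathcal N_M<\infty$. ∎

### Proof of Theorem C

*Part 1.* If $r>0$, apply Theorem A. If $r=0$, Birkhoff's theorem gives $|\varphi_n(x)|^{1/n}\to0$ a.e., while $m_n^{1/n}$ tends to the spectral radius, which is positive. So (S) holds and Theorem B applies.

(The second case does occur with $\varphi\ne0$ a.e. An example is $\varphi(x)=e^{-1/x_0}$ over the Bernoulli shift on $(0,1)^{\mathbb Z}$, where $m_n=e^{-n}$.)

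*Part 2.* Here $\omega(t)=st^{-s-1}$ and $\Lambda_k=(q_k/3)^s-1$. This grows at least exponentially in $k$ for every irrational $\alpha$, so Proposition 5.1 applies.

For $s\ge1$ we have $\int\log\varphi=-\infty$. The ergodic averages of each Riemann integrable function $\max(\log\varphi,-N)$ converge uniformly to its integral. Letting $N\to\infty$ gives $m_n^{1/n}\to0$.

*Part 3.* Here $\omega(t)=1/t$ and $\Lambda_k=\log(q_k/3)$, so Proposition 5.1 applies. Since $m_n\ge e^{-n}$, the series $\sum\|A^n\|/m_n$ converges whenever the spectral radius of $A$ is less than $1/e$. Now apply Theorem B. ∎

## 6. Limits of the results

Hyperinvariant subspaces cannot be expected for all weights with $r=0$. This remark depends on the preprint [14] and is not used elsewhere. That preprint constructs, for each irrational $\alpha$, a continuous weight $w$ with one zero whose weighted rotation has no nontrivial invariant projection in the associated $\mathrm{II}_1$ factor.

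Represent that operator as the tensor product of $f\mapsto w\,f(\cdot+\alpha)$ with a bilateral shift. The projection onto any hyperinvariant subspace lies in the factor, and is therefore trivial. Now $g(y)\mapsto e^{2\pi iy}g(y+\beta)$ is a bilateral shift on $L^2(\mathbb R/\mathbb Z)$. So, when $1,\alpha,\beta$ are rationally independent,
$$f(x,y)\mapsto w(x)\,e^{2\pi iy}f(x+\alpha,y+\beta)$$
is an ergodic weighted translation on $L^2(\mathbb R^2/\mathbb Z^2)$ with no nontrivial hyperinvariant subspace.

Two questions are not settled here. We do not know whether the subquotient statement of Theorem C(3) holds for every irrational $\alpha$. Nor do we know whether every quasinilpotent weighted translation that fails (S) has a nontrivial invariant subspace.
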